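# A direct proof of the equivalence and frequency theorems for time-periodic nonlocal dispersal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Li, Lou and Yang proved that the two generalised principal eigenvalues of a time-periodic nonlocal dispersal operator $L$ equal the bottom of the spectrum of $-L$, and that this number is monotone in the frequency. We give short, self-contained proofs of both theorems. The first follows from one explicit test function and an elementary growth estimate. The monotonicity follows from one integral inequality that compares two frequencies. We use no Krein–Rutman theorem, no spectral perturbation theory, and no approximation by operators that have principal eigenfunctions.

## 1. Introduction

### 1.1 Statements

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, and put $X=\overline\Omega$. Let $E$ be the space of continuous functions on $X\times\mathbb R$ that are 1-periodic in $t$, with the supremum norm. Set
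$$E^1=\{v\in E: v_t\in E\},\qquad \mathcal P=\{v\in E^1: v>0\text{ on }X\times\mathbb R\}.$$
We write $v(t)$ for $v(\cdot,t)$, and a hat denotes the time average over one period.

Let $b\in E$, and let $k\in C(X\times X)$ satisfy $k\ge0$ and $k(x,x)>0$ for all $x$. For $\tau>0$ define
$$Kf(x)=\int_\Omega k(x,y)f(y)\,dy,\qquad A(t)=K+b(\cdot,t),\qquad L_\tau=-\tau\partial_t+A(t),$$
where $L_\tau$ acts in $E$ with domain $E^1$. The operator $L_\Omega^{\tau,\mu,\sigma,m}$ of [1] is the case
$$k(x,y)=\mu\sigma^{-m}J_\sigma(x-y),\qquad b(x,t)=a(x,t)-\mu\sigma^{-m}h^\sigma(x).$$
There $k$ is symmetric and $b-\hat b=a-\hat a$. Define
$$\begin{aligned}
\lambda_p(L_\tau)&=\sup\{\lambda:\ (L_\tau+\lambda)v\le0\text{ for some }v\in\mathcal P\},\\
\lambda_p'(L_\tau)&=\inf\{\lambda:\ (L_\tau+\lambda)v\ge0\text{ for some }v\in\mathcal P\},\\
\lambda_1(L_\tau)&=\inf\{\operatorname{Re}z:\ z\in\operatorname{spec}(-L_\tau)\}.
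\end{aligned}$$
For an operator on $C(X)$, such as $A(t)$ with $t$ fixed, $\lambda_p$ is defined in the same way with positive test functions in $C(X)$.

**Theorem A** ([1, Theorem 1.1]). *We have $\lambda_p(L_\tau)=\lambda_p'(L_\tau)=\lambda_1(L_\tau)$.*

Denote the common value by $\lambda(\tau)$. Call it a *principal eigenvalue* if $(L_\tau+\lambda(\tau))\varphi=0$ for some nonzero $\varphi\ge0$ in $E^1$. We do not require the eigenvalue to be isolated.

**Theorem B** ([1, Theorem 1.2]). *Suppose that $k$ is symmetric.*

1. *The function $\lambda(\tau)$ is continuous and nondecreasing on $(0,\infty)$.*
2. *Its limits are*
$$\lim_{\tau\to0^+}\lambda(\tau)=\int_0^1\lambda_p(A(t))\,dt,\qquad \lim_{\tau\to\infty}\lambda(\tau)=\lambda_p(K+\hat b).$$
3. *If $b-\hat b$ is independent of $x$, then $\lambda$ is constant.*
4. *Otherwise, $d\lambda/d\tau$ exists and is strictly positive at every $\tau$ for which $\lambda(\tau)$ is a principal eigenvalue.*

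The hypotheses are slightly weaker than in [1]. Theorem A needs no symmetry, and part 2 of Theorem B needs no time derivative of $b$.

### 1.2 Previous proofs

The difficulty is that $L_\tau$ need not have a principal eigenfunction. Rawal and Shen [2] gave criteria for one to exist. Shen and Vo [3] proved $\lambda_p=\lambda_p'$ when it exists. They also showed that $b$ can be approximated by coefficients for which it exists, with convergence of $\lambda_1$. Su, Li, Lou and Yang [1] deduced Theorem A from this approximation theorem.

Later treatments are more general, but those I know also rest on an existence theory for eigenfunctions.

- Onyido and Shen [4] relate the generalised principal eigenvalues to the top Lyapunov exponent for almost periodic coefficients, building on the periodic theory.
- Wang and Zhang [5] treat periodic cooperative systems by approximation from above and below.
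- Wu, Li, Sun and Vo [6] extend Theorem A and the frequency monotonicity to coupled systems. They use the perturbation theory of resolvent positive operators, followed by an approximation scheme.
- Zhang and Zhao [7] treat autonomous homogeneous systems, applying a nonlinear Krein–Rutman theorem to auxiliary compact maps.

Monotonicity in the frequency was proved for parabolic operators by Liu, Lou, Peng and Zhou [8]. Mazari-Fouquer [9] relates their argument to the Donsker–Varadhan formula. Patch models and parabolic systems are treated in [10, 11]. The proof of Theorem B in [1] adapts [8]. It differentiates the eigenpair by Kato's perturbation theory, finds the sign of the derivative through an auxiliary functional, and then removes the eigenfunction assumption by approximation.

### 1.3 What is new

The contribution is the proof. It has two main steps, which to my knowledge are new in this setting.

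- The *minimum* and the *maximum* of a positive solution grow at the same exponential rate, by a direct estimate (Lemma 1). As a result, the single formula (4) gives both nearly optimal supersolutions and nearly optimal strictly positive subsolutions. This replaces the existence criteria and the approximation theorem.
- An inequality between *arbitrary* positive test functions at two frequencies (Lemma 2) reduces monotonicity to $\cosh(\theta\gamma)\le\cosh\gamma$ for $0<\theta\le1$. Nothing is differentiated in $\tau$.

Eigenfunctions appear only in Section 4, which proves the one assertion whose hypothesis mentions them. The tools are linear ordinary differential equations in a Banach space, Fekete's lemma, a partition of unity on the circle, and one use of the Arzelà–Ascoli theorem. No result from the references is used in the proofs.

Several ingredients are classical. Formula (4) is a form of the usual identity for the integral of a semigroup orbit. Writing a pair of positive functions as $pe^{\mp g}$ is familiar from Holland's variational principle [12]. The last step of Lemma 2 is the Schur test. Identity (12) is a nonlocal counterpart of the derivative formulas in [8, 11].

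## 2. Proof of Theorem A

Replacing $L_\tau$ by $\tau^{-1}L_\tau+\beta$ transforms each of the three numbers by $\lambda\mapsto\lambda/\tau-\beta$. We may therefore assume that $\tau=1$ and $b\ge0$. Write $L=L_1$.

The equation $u_t=A(t)u$ in $C(X)$ has the solution operator
$$U(t,s)=I+\sum_{n\ge1}\ \int_{s<t_1<\dots<t_n<t}A(t_n)\cdots A(t_1)\,dt_1\cdots dt_n\qquad(t\ge s).$$
It satisfies $U(t,r)U(r,s)=U(t,s)$ and $U(t+1,s+1)=U(t,s)$. Expand each factor as $K+b$. All the resulting terms are positive operators. Keeping only those that contain no $K$ gives
$$U(t,s)f\ \ge\ e^{\int_s^t b(\cdot,r)\,dr}f\ \ge\ f\qquad(f\ge0).\tag{1}$$

Keeping only the term with $n$ factors, all equal to $K$, gives $U(s+1,s)f\ge K^nf/n!$. For some $n$, the continuous kernel of $K^n$ is strictly positive on $X\times X$. Indeed, choose $\rho>0$ with $k(x,y)>0$ whenever $|x-y|<\rho$. Since $X$ is compact and connected, there is an $n$ such that any two points of $X$ are joined by a chain in $X$ of $n$ steps, each shorter than $\rho$. The integrand defining the iterated kernel is positive near this chain, and nonempty relatively open subsets of $X$ have positive measure. Hence, for some $\delta>0$,
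$$U(s+1,s)f\ \ge\ \delta\int_\Omega f\qquad(f\ge0).\tag{2}$$

**Lemma 1.** *There is $\alpha\in\mathbb R$ such that $S^{-1}\log\,[U(t,t-S)1](x)\to\alpha$ as $S\to\infty$, uniformly in $(x,t)$.*

*Proof.* Let $u(t)=U(t,0)1$, which is nondecreasing in $t$ by (1). Put $q_n=\min_Xu(n)$. Positivity and periodicity give $q_{n+l}\ge q_nq_l$, and $1\le q_n\le\|U(1,0)\|^n$. By Fekete's lemma,
$$\alpha:=\lim_{n\to\infty}\frac{\log q_n}{n}=\sup_{n\ge1}\frac{\log q_n}{n}\in[0,\infty).$$
For $t\ge0$ and $n=\lceil t\rceil$, inequality (2) gives
$$\delta\int_\Omega u(t)\le\delta\int_\Omega u(n)\le q_{n+1}\le e^{\alpha(t+2)}.\tag{3}$$

This has two consequences, where $C$ denotes constants independent of $x,s,t,n$. First, $Ku(t)\le Ce^{\alpha t}$, because $k$ is bounded. Second, (1) gives $\int_\Omega e^{n\hat b}\le Ce^{\alpha n}$ for all $n$. Since $\hat b$ is continuous, this forces $\hat b\le\alpha$ on $X$. By periodicity, $e^{\int_s^tb}\le Ce^{\alpha(t-s)}$ for $s\le t$.

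Now solve $u_t=bu+Ku$ as a scalar equation at each $x$:
$$q_{\lfloor t\rfloor}\ \le\ u(t)=e^{\int_0^tb}+\int_0^te^{\int_s^tb}\,Ku(s)\,ds\ \le\ C(1+t)e^{\alpha t}.$$
Thus $t^{-1}\log u(t)\to\alpha$ uniformly on $X$. Finally, for $0\le s<1\le S$, inequality (1) and periodicity give
$$u(s+S-1)\le U(s+S,s)1\le u(s+S).$$
By periodicity, this covers all starting times. ∎

We now show that all three numbers in Theorem A equal $-\alpha$.

**The test function.** For $c\in\mathbb R$ and $S>0$, put
$$v(t)=\int_{t-S}^te^{-c(t-s)}\,U(t,s)1\,ds.\tag{4}$$
Then $v\in\mathcal P$, and differentiation gives
$$(L-c)v=e^{-cS}\,U(t,t-S)1-1.$$
By Lemma 1, for large $S$ the right side is everywhere negative if $c>\alpha$, and everywhere positive if $c<\alpha$. Hence $\lambda_p'\le-\alpha\le\lambda_p$.

**The reverse inequalities.** If $v\in E^1$ and $(z-L)v=f$, variation of constants gives
$$v(t)=e^{-zS}\,U(t,t-S)v(t-S)+\int_{t-S}^te^{-z(t-s)}\,U(t,s)f(s)\,ds.\tag{5}$$
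Let $v\in\mathcal P$. If $Lv\le cv$, then (5) with $z=c$ shows that $e^{-cS}U(t,t-S)1\le\max v/\min v$ for all $S$, so $\alpha\le c$. If $Lv\ge cv$, it shows that $e^{-cS}U(t,t-S)1\ge\min v/\max v$, so $\alpha\ge c$. Therefore $\lambda_p=\lambda_p'=-\alpha$.

**The spectrum.** Here we allow complex-valued functions. By positivity, $\|U(t,s)\|=\|U(t,s)1\|$. So for $\operatorname{Re}z>\alpha$, Lemma 1 shows that
$$R(z)f(t)=\int_{-\infty}^te^{-z(t-s)}\,U(t,s)f(s)\,ds$$
defines a bounded operator on $E$. Differentiation gives $R(z)f\in E^1$ and $(z-L)R(z)f=f$. Letting $S\to\infty$ in (5) gives $R(z)(z-L)v=v$. Thus $z\notin\operatorname{spec}L$.

For real $c>\alpha$, the function $v=R(c)1\in\mathcal P$ satisfies $Lv=cv-1\le(c-1/\|v\|)v$. The previous step gives $\alpha\le c-1/\|v\|$, that is, $\|R(c)1\|\ge1/(c-\alpha)$. The resolvent is therefore unbounded as $c\downarrow\alpha$, so $\alpha\in\operatorname{spec}L$. Hence $\lambda_1=-\alpha$, and Theorem A is proved. ∎

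## 3. Proof of Theorem B, parts 1–3

We return to general $\tau$ and $b$, and write $\Lambda(\tau)=-\lambda(\tau)$. Theorem A gives
$$\Lambda(\tau)=\inf_{v\in\mathcal P}\max\frac{L_\tau v}{v}=\sup_{v\in\mathcal P}\min\frac{L_\tau v}{v}.\tag{6}$$
Thus $\Lambda$ is both an infimum and a supremum of functions that are continuous in $(\tau,k,b)$ for the supremum norms. It is therefore upper and lower semicontinuous, and so **continuous** in $(\tau,k,b)$.

If the coefficient is independent of $t$, so is the test function (4). Hence, for $N=K+b_0$ with $b_0\in C(X)$,
$$-\lambda_p(N)=\inf_{p}\max\frac{Np}{p}=\sup_{p}\min\frac{Np}{p},\tag{7}$$
where $p$ ranges over the positive functions in $C(X)$. This number is continuous in $b_0$.

### 3.1 Monotonicity

From now on $k$ is symmetric. Let $Q=\Omega\times(0,1)$ and $\langle u,v\rangle=\int_Quv$. The operator $L_\tau^*=\tau\partial_t+A(t)$ satisfies $\langle L_\tau u,v\rangle=\langle u,L_\tau^*v\rangle$ on $E^1$.

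After reversing time, Section 2 applies to $L_\tau^*$. So (6) holds for $L_\tau^*$, with some value $\Lambda^*(\tau)$. For $u,v\in\mathcal P$, the duality gives $\min(L_\tau u/u)\le\max(L_\tau^*v/v)$. Hence $\Lambda\le\Lambda^*$, and exchanging the two operators gives $\Lambda^*=\Lambda$.

**Lemma 2.** *If $0<\tau\le\tau'$ and $u,v,w\in\mathcal P$, then*
$$\min\frac{L_{\tau'}w}{w}\ \le\ \max\ \frac12\Big(\frac{L_\tau u}{u}+\frac{L_\tau^*v}{v}\Big).$$

*Proof.* Write $u=pe^{-g}$ and $v=pe^{g}$, with $p=\sqrt{uv}$ and $g=\frac12\log(v/u)$. Suppressing $t$, put $\gamma=g(x)-g(y)$. Then
$$H:=\frac12\Big(\frac{L_\tau u}{u}+\frac{L_\tau^*v}{v}\Big)=\tau g_t+b+\int_\Omega k(x,y)\cosh(\gamma)\,\frac{p(y)}{p(x)}\,dy.$$
Let $\theta=\tau/\tau'\le1$ and $Z=we^{\theta g}$. Multiply $L_{\tau'}w$ by $we^{2\theta g}$ and integrate over $Q$. Integrating by parts in $t$ and symmetrising in $(x,y)$, we get
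$$\int_Q\frac{L_{\tau'}w}{w}\,Z^2=\int_Q(\tau g_t+b)Z^2+\int_0^1\!\!\iint k(x,y)\cosh(\theta\gamma)\,Z(x)Z(y)\,dx\,dy\,dt.$$
Now use
$$\cosh(\theta\gamma)\le\cosh\gamma,\qquad 2Z(x)Z(y)\le Z(x)^2\frac{p(y)}{p(x)}+Z(y)^2\frac{p(x)}{p(y)}.$$
Since $k\cosh\gamma$ is symmetric in $(x,y)$, we obtain $\int_Q(L_{\tau'}w/w)Z^2\le\int_QHZ^2$. The lemma follows. ∎

Take the supremum over $w$ and the infimum over $u$ and $v$. By (6),
$$\Lambda(\tau')\le\tfrac12\big(\Lambda(\tau)+\Lambda^*(\tau)\big)=\Lambda(\tau).$$
This proves part 1.

### 3.2 High frequency and the constant case

Let $B(x,t)=\int_0^t(b(x,s)-\hat b(x))\,ds$, which is periodic, and let $N=K+\hat b$. For positive $p\in C(X)$, the function $v=pe^{B/\tau}\in\mathcal P$ satisfies
$$\frac{L_\tau v}{v}=\hat b(x)+\int_\Omega k(x,y)\,\frac{p(y)}{p(x)}\,e^{(B(y,t)-B(x,t))/\tau}\,dy.\tag{8}$$
As $\tau\to\infty$, this tends uniformly to $Np/p$. By (6), every limit point of $\Lambda(\tau)$ lies between $\min(Np/p)$ and $\max(Np/p)$. Since $p$ is arbitrary, (7) gives $\Lambda(\tau)\to-\lambda_p(N)$.

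If $b-\hat b$ is independent of $x$, then (8) equals $Np/p$ for every $\tau$. The same argument gives $\Lambda(\tau)\equiv-\lambda_p(N)$, which is part 3.

### 3.3 Low frequency

The function $\ell(t)=-\lambda_p(A(t))$ is continuous and periodic. Fix $\varepsilon>0$. By (7), for each $s\in\mathbb R/\mathbb Z$ there is a positive $p_s\in C(X)$ such that
$$A(t)p_s<(\ell(t)+\varepsilon)p_s\quad\text{on }X$$
for $t=s$, and hence for all $t$ near $s$. Cover the circle by finitely many such neighbourhoods, and take a smooth partition of unity $(\eta_j)$ subordinate to them. Then $p(x,t)=\sum_j\eta_j(t)p_{s_j}(x)$ belongs to $\mathcal P$ and satisfies $A(t)p\le(\ell(t)+\varepsilon)p$.

The function $v=p\exp\big(\tau^{-1}\int_0^t(\ell-\hat\ell)\big)$ belongs to $\mathcal P$, and
$$\frac{L_\tau v}{v}=-\tau\frac{p_t}{p}-\ell+\hat\ell+\frac{A(t)p}{p}\le\hat\ell+\varepsilon+\tau\|p_t/p\|.$$
By (6), $\limsup_{\tau\to0}\Lambda(\tau)\le\hat\ell+\varepsilon$. Starting instead from $A(s)p_s>(\ell(s)-\varepsilon)p_s$, which (7) also allows, gives $\liminf_{\tau\to0}\Lambda(\tau)\ge\hat\ell-\varepsilon$. This completes part 2. ∎

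## 4. Proof of Theorem B, part 4

We first note two facts. A nonzero eigenfunction $\varphi\ge0$ of $L_\tau$ is strictly positive, by (1), (2) and (5) with $f=0$, in the normalisation of Section 2. Also, two positive eigenfunctions $\varphi_1,\varphi_2$ for $\Lambda(\tau)$ are proportional. Indeed, $\varphi_1-\min(\varphi_1/\varphi_2)\,\varphi_2$ is a nonnegative solution with a zero, so it vanishes identically.

Suppose that $\lambda(\tau)$ is a principal eigenvalue, with eigenfunction $\varphi$ normalised by $\|\varphi\|=1$. Divide $L_\tau\varphi=\Lambda(\tau)\varphi$ by $\varphi$ and average in $t$. Since $K\varphi>0$, we get
$$\Lambda(\tau)>\max_X\hat b.\tag{9}$$

**Lemma 3.** *Let $\tau$ be any frequency satisfying (9). Suppose that $\tau_n\to\tau$, $v_n\in\mathcal P$, $\|v_n\|=1$ and $\|(L_{\tau_n}-\Lambda(\tau))v_n\|\to0$. Then a subsequence of $(v_n)$ converges uniformly to a positive eigenfunction of $L_\tau$ for $\Lambda(\tau)$. Moreover, such a sequence exists.*

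*Proof.* The hypothesis bounds $\partial_tv_n$ uniformly. So $(Kv_n)$ is bounded and equicontinuous in $(x,t)$, and it converges along a subsequence by Arzelà–Ascoli. By (9), the operator $D=\tau\partial_t+\Lambda(\tau)-b$ from $E^1$ to $E$ has the inverse
$$D^{-1}f(t)=\frac1\tau\int_{-\infty}^te^{\frac1\tau\int_s^t(b-\Lambda(\tau))}f(s)\,ds,$$
which is bounded on $E$. Since $Dv_n=Kv_n+o(1)$, the corresponding subsequence of $(v_n)$ converges. Its limit $v\ge0$ has norm one and satisfies $v=D^{-1}Kv$. Thus $v$ is an eigenfunction for $\Lambda(\tau)$, and so it is positive.

For existence, let $c_n\downarrow\Lambda(\tau)$ and $r_n=(c_n-L_\tau)^{-1}1$. By Section 2, $r_n\in\mathcal P$ and $\|r_n\|\to\infty$. Take $\tau_n=\tau$ and $v_n=r_n/\|r_n\|$. ∎

**The derivative exists.** By continuity, (9) holds at all $\tau'$ near $\tau$. Lemma 3 therefore provides positive eigenfunctions $\varphi_{\tau'}$ of norm one. Together with uniqueness, it also shows that $\varphi_{\tau'}\to\varphi$ uniformly as $\tau'\to\tau$. Applied after time reversal, it provides $\psi\in\mathcal P$ with $L_\tau^*\psi=\Lambda(\tau)\psi$.

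Pair the equation for $\varphi_{\tau'}$ with $\psi$, using $L_{\tau'}=L_\tau-(\tau'-\tau)\partial_t$. This gives
$$\big(\Lambda(\tau')-\Lambda(\tau)\big)\langle\varphi_{\tau'},\psi\rangle=(\tau'-\tau)\langle\varphi_{\tau'},\psi_t\rangle.$$
Hence $\Lambda$ is differentiable at $\tau$, with
$$\frac{d\Lambda}{d\tau}=\frac{\langle\varphi,\psi_t\rangle}{\langle\varphi,\psi\rangle}.\tag{10}$$

**Its sign.** As in Lemma 2, write $\varphi=pe^{-g}$, $\psi=pe^g$ and $\gamma=g(x)-g(y)$. The two eigenvalue equations give
$$\tau(p^2)_t=\psi K\varphi-\varphi K\psi=2\int_\Omega k(x,y)\,p(x)p(y)\sinh\gamma\,dy.\tag{11}$$
By periodicity, $\langle\varphi,\psi_t\rangle=\int_Qp^2g_t=-\int_Qg\,(p^2)_t$. Insert (11) and symmetrise in $(x,y)$. Then (10) becomes
$$\frac{d\lambda}{d\tau}=\frac{1}{\tau\langle\varphi,\psi\rangle}\int_0^1\!\!\iint k(x,y)\,p(x)p(y)\,\gamma\sinh\gamma\;dx\,dy\,dt\ \ge\ 0.\tag{12}$$

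Suppose this vanishes. Then $\gamma=0$ wherever $k>0$, so each $g(\cdot,t)$ is locally constant. Since $X$ is connected, $g=g(t)$, and (11) gives $p=p(x)$. The equation for $\varphi$ now reads
$$b(x,t)=\Lambda(\tau)-\frac{Kp(x)}{p(x)}-\tau g'(t).$$
So $b-\hat b=-\tau g'(t)$ is independent of $x$. This proves part 4 and completes the proof of Theorem B. ∎

**Remark.** The limits in [1, Theorem 1.3] also follow. The proof of Lemma 1 shows that $\Lambda(\tau)\ge\max\hat b$, and (8) with $p=1$ gives an upper bound:
$$0\le\Lambda(\tau)-\max_X\hat b\le e^{2\|B\|/\tau}\|K1\|.$$
For the operator of [1], $B$ does not depend on $\mu$ or $\sigma$, and $\|K1\|\le\mu\sigma^{-m-d}|\Omega|\max J$. Hence
$$\lambda_p+\max_X\big(\hat a-\mu\sigma^{-m}h^\sigma\big)\to0\qquad\text{as }\mu\to0\text{ or }\sigma\to\infty.$$
The Neumann asymptotics of [1, Theorem 1.4] and the applications to KPP equations are separate results and are not treated here.
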